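\documentclass{amsart}
\usepackage{enumitem}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\rm(\roman*)}

\begin{document}

\title[Factorization and uniqueness in normal form]{Factorization and uniqueness for Hardy operators in normal form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sinnamon proved that an abstract Hardy operator from $L^p$ to $L^q$ has the
same norm as its normal form and that, for $1<p\le q<\infty$, the two are
compact together. We show that each factors through the other by positive
contractions, so that for $1\le q<\infty$ they share all $s$-numbers and all
operator ideal norms. Compactness is preserved for every $p\ge1$ and $q>0$,
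except for the pair $(1,\infty)$, where it need not be.

For $1<p<\infty$ and $q<\infty$, the normal form is shown to be a complete
isometric invariant. It is unique up to dilation if neither index is $2$, and
up to dilation and one explicit inversion if exactly one index is $2$.

A converse is proved: when the normal form is compact, equality of norms
forces the sets of integration to be nested. Finally, for
$1<p\le q<\infty$, each bounded, non-compact Hardy operator and the inclusion
of $\ell^p$ in $\ell^q$ factor through one another.
\end{abstract}

\maketitle

\section{Introduction: What the Normal Form Determines}

The indefinite integral, the partial sums of a series, and integration over
concentric balls have a common feature: the sets over which one integrates
are nested. Sinnamon \cite{S} made this the definition of an \emph{abstract
Hardy operator},
\[
K_Bg(y)=\int_{B(y)}g\,d\lambda,
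\]
and attached to $K_B$ its \emph{normal form}
\[
H_bf(x)=\int_0^{b(x)}f(t)\,dt,\qquad b=(\lambda\circ B)^*.
\]
His main theorem, \cite[Theorem 2.4]{S}, says that $K_B:L^p_\lambda\to L^q_\mu$
and $H_b:L^p\to L^q$ have the same norm when $1\le p\le\infty$ and
$0<q\le\infty$, and that they are compact together when $1<p\le q<\infty$.

Our first goal is to identify the two operators rather than to compare
individual properties. In \cite[Theorems 5.2 and 5.5]{S} there are maps $Q$,
$R$ and $\Phi$ that give $K_B=\Phi H_bQ$. A map $\Psi$ with $H_b=\Psi K_BR$
is obtained there only when $b$ is the composition of $\lambda\circ B$ with a
measure-preserving transformation, and it is suggested that strong
restrictions may be needed. We show that $\Psi$ exists whenever $b$ tends to
zero, which is automatic for bounded operators with $q<\infty$.

Our second, and principal, goal is to prove converses. We determine exactly
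when two parameters describe the same operator up to isometry. We show that
equality of norms characterizes nested families when $H_b$ is compact. We
also show that for non-compact operators the parameter loses all significance
once isometries and contractions are replaced by bounded maps. To our
knowledge these three results are new even for weighted Hardy operators and
families of sets on the half line.

Later work on the normal form has gone in other directions. Santacruz Hidalgo
and Sinnamon \cite{SHS} developed the maps $Q$ and $R$ using a measure on the
half line tailored to the family $B$; Theorem \ref{QR} below is a short
variant of their construction and that of \cite{S}. Santacruz Hidalgo
\cite{SH} treated three-measure inequalities with $p=1$. Kanjilal \cite{Kan}
found sharp constants in estimates of the norm for $q<p$, using a version of
the reduction based on conditional expectation. Mynbaev and Lomakina
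\cite{ML} studied Hardy operators on topological measure spaces directly.
For approximation numbers and non-compactness on the half line, see
\cite{ES,LL}. The use of the structure of $L^p$ isometries to classify
Volterra operators goes back to Kalisch \cite{Kal}, who studied conjugation
by a single isometry.

The results are stated in Section \ref{S2}, with examples showing that their
exceptional cases are real. Section \ref{S3} deals with operators already in
normal form. Section \ref{S4} constructs the maps used in the transition, and
Section \ref{S5} completes the proofs.

\subsection{Notation and basic tools}
Measure spaces are $\sigma$-finite and scalars are complex. We write $m$ for
Lebesgue measure on $(0,\infty)$, $L^p$ and $\|\cdot\|_p$ for its Lebesgue
spaces and norms, and
\[
\chi_t=\chi_{(0,t)},\qquad If(t)=\int_0^tf.
\]
The non-increasing, right-continuous rearrangement of $g$ is $g^*$. The
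Hardy-Littlewood inequality \cite[Chapter 2]{BS} gives
\begin{equation}\label{HL}
\int_E|g|\,d\lambda\le Ig^*(\lambda(E)).
\end{equation}

A \emph{parameter} is a non-increasing, right-continuous
$b:(0,\infty)\to[0,\infty]$. Its inverse, $b^{-1}(t)=m\{b>t\}$, is also a
parameter and $(b^{-1})^{-1}=b$. Let $N_{p,q}(b)$ be the norm of
$H_b:L^p\to L^q$, possibly infinite. Let $\mathcal B_0$ be the set of
parameters $b$ for which both $b$ and $b^{-1}$ are finite valued. If
$1<p<\infty$ and $q<\infty$, testing $H_b$ on $\chi_t$ gives
\begin{equation}\label{test}
m\{b\ge t\}\le N_{p,q}(b)^q\,t^{-q/p'},\quad t>0,
\end{equation}
so $b\in\mathcal B_0$ whenever $H_b$ is bounded.

For $b\in\mathcal B_0$, let $\pi_b$ be the Borel measure on $(0,\infty)$ with
$\pi_b(t,\infty)=b^{-1}(t)$. It is the distribution of the positive values of
$b$. Let $I_b$ denote $I$, viewed as a map from $L^p$ to $L^q(\pi_b)$.
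Functions on $(0,\infty)$ are extended by zero at $0$ and $\infty$ before
being composed with other functions. Thus $H_bf=(I_bf)\circ b$, and
$h\mapsto h\circ b$ embeds $L^q(\pi_b)$ isometrically in $L^q$.

\section{The Transition to Normal Form}\label{S2}

\subsection{Nested Families}

\begin{definition}
Let $(S,\Sigma,\lambda)$ and $(Y,\mu)$ be measure spaces. A map
$B:Y\to\Sigma$ is a \emph{measurable family} if $\Lambda=\lambda\circ B$ is
finite and $y\mapsto\lambda(E\cap B(y))$ is $\mu$-measurable for each
$E\in\Sigma$. Its \emph{parameter} is $b=\Lambda^*$, rearranged with respect
to $\mu$. The family is \emph{nested} if, after a $\mu$-null set is removed
from $Y$, any two of the sets $B(y)$ are comparable by inclusion up to a
$\lambda$-null set.
\end{definition}

Every core map in the sense of \cite{S} is a nested family. The
$\sigma$-boundedness assumed there will not be needed.

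\subsection{Two Ways to Compare Operators}

\begin{definition}
Let $T_1$ and $T_2$ be bounded linear operators. We say $T_1$ \emph{factors
through} $T_2$ if $T_1=ZT_2W$ for bounded linear maps $W$ and $Z$, and that
it does so \emph{contractively} if $\|W\|,\|Z\|\le1$. We say $T_1$ and $T_2$
are \emph{congruent} if there is a linear isometry of the range of $T_1$ onto
the range of $T_2$ that carries the image of the closed unit ball under $T_1$
onto the image of the closed unit ball under $T_2$.
\end{definition}

Congruence is an equivalence relation that preserves norm and compactness,
also when $q<1$. A bounded $H_b$ with $b\in\mathcal B_0$ is congruent to
$I_b$.

\subsection{The Main Results}
The first theorem strengthens \cite[Theorem 2.4]{S}.

\begin{theorem}\label{transition}
Let $B$ be a nested family with parameter $b$, let $1\le p\le\infty$ and
$0<q\le\infty$, and consider $K_B:L^p_\lambda\to L^q_\mu$ and
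$H_b:L^p\to L^q$. If $b\notin\mathcal B_0$ and $q<\infty$, both are
unbounded. If $b\in\mathcal B_0$, the following hold.
\begin{enumerate}
\item There are positive linear maps $Q,R,\Phi,\Psi$, independent of $p$ and
$q$ and contractive on all Lebesgue spaces with index in $[1,\infty]$, such
that
\[
K_B=\Phi H_bQ\ \text{ on }L^1_\lambda+L^\infty_\lambda,\qquad
H_b=\Psi K_BR\ \text{ on }L^1+L^\infty.
\]
\item If either operator is bounded then both are, and they are congruent.
\item If they are bounded and $q\ge1$, they have the same essential norm, the
same entropy numbers, and the same $s$-numbers of every kind. They belong to
the same operator ideals, with equal ideal norms.
\end{enumerate}
For every $b$, provided $(p,q)\ne(1,\infty)$, $K_B$ is compact if and only if
$H_b$ is compact.
\end{theorem}

See \cite{P} for $s$-numbers and operator ideals. The former include the
approximation, Gelfand and Kolmogorov numbers.

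To state the uniqueness theorem, fix $1<p<\infty$ and $0<q<\infty$. Write
$a\sim b$ if there is a $\gamma>0$ such that
\[
a(x)=\gamma b(\gamma^{q/p'}x),\quad\text{or equivalently,}\quad
a^{-1}(t)=\gamma^{-q/p'}b^{-1}(t/\gamma).
\]
Define parameters $b^\sharp$ and $b^\flat$ by
\[
(b^\sharp)^{-1}(t)=\int_{\{b<1/t\}}b^q\,dm,\qquad
b^\flat(x)=\int_{\{b^{-1}<1/x\}}(b^{-1})^{p'}\,dm.
\]

\begin{theorem}\label{unique}
Let $1<p<\infty$ and $0<q<\infty$. Let $A$ and $B$ be nested families,
possibly on different spaces, with parameters $a$ and $b$. Suppose $K_A$ and
$K_B$ are bounded for the indices $(p,q)$.
\begin{enumerate}
\item If $p\ne2$ and $q\ne2$, they are congruent if and only if $a\sim b$.
\item If $p=2\ne q$, they are congruent if and only if $a\sim b$ or
$a\sim b^\sharp$.
\item If $p\ne2=q$, they are congruent if and only if $a\sim b$ or
$a\sim b^\flat$.
\end{enumerate}
If $q\ge1$, the operators are compact, and each factors contractively through
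the other, then they are congruent.
\end{theorem}

The next theorem shows that nestedness is exactly the right hypothesis.

\begin{theorem}\label{converse}
Let $1<p<\infty$ and $0<q<\infty$, and let $B$ be any measurable family, with
parameter $b$. Then $\|K_B\|_{L^p_\lambda\to L^q_\mu}\le N_{p,q}(b)$. If
$H_b$ is compact, equality holds if and only if $B$ is nested.
\end{theorem}

When $q<p$, a bounded $H_b$ is automatically compact. This well-known fact
follows from \cite[Lemma 3.4 and Theorem 3.9]{S} and dominated convergence,
on approximating $b$ from below by step functions. When $p\le q$, the
non-compact operators form a single class.

\begin{theorem}\label{dichotomy}
Let $1<p\le q<\infty$, let $\iota:\ell^p\to\ell^q$ be the inclusion, and let
$B$ be a nested family for which $K_B$ is bounded. Then $K_B$ factors through
$\iota$. Moreover, either $K_B$ is compact or $\iota$ factors through $K_B$.
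\end{theorem}

Thus any two bounded, non-compact abstract Hardy operators with the same
indices factor through each other, and their $s$-numbers of every kind are
comparable to those of $\iota$. For instance, the discrete and continuous
averaging operators on $\ell^p$ and $L^p$ factor through each other. They
have the same norm, but for $p\ne2$ they are not congruent, because their
measures $\pi_b$ are $\sum n^{-p}\delta_n$ and $t^{-p}\,dt$.

\subsection{The Exceptional Cases}

\begin{example}
Let $S=Y=(0,\infty)$ with Lebesgue measure and let $B(y)=(0,\min(y,1))$. Then
$b\equiv1$, so $H_b$ has rank one. But $K_B:L^1\to L^\infty$ is not compact,
since it sends the unit vectors $n\chi_{1/n}$ to $\min(ny,1)$. So in Theorem
\ref{transition} neither the hypothesis $b\in\mathcal B_0$ nor the exclusion
of $(1,\infty)$ can be dropped.

If $S$ and $Y$ are single points of mass one and $B(y)=S$, then $K_B$ is the
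identity on $\mathbb C$. For $q<1$ it does not factor through $H_b$, because
$L^q$ has no non-zero continuous linear functional. In that range,
factorization has to give way to congruence.
\end{example}

\begin{example}
For $p=2\le q$, the parameter $b(x)=\min(1,x^{-2/q})$ gives a bounded
operator. Here $b$ is bounded and $b^\sharp$ is not, so $b^\sharp\not\sim b$.

For $p=q=2$ there is much more freedom. If
$\pi_b=\beta_1\delta_{t_1}+\beta_2\delta_{t_2}$ with $t_1<t_2$, then $I_b$ is
congruent to the operator on $\ell^2_2$ with matrix
\[
\begin{pmatrix}u&0\\v&w\end{pmatrix},\qquad
u^2=\beta_1t_1,\quad v^2=\beta_2t_1,\quad w^2=\beta_2(t_2-t_1).
\]
Every positive triple $(u,v,w)$ occurs, and related parameters $a\sim b$ have
the same triple. The congruence class depends only on the singular values,
that is, on $u^2+v^2+w^2$ and $uw$. Hence one congruence class contains a
continuum of parameters, no two related by $\sim$. This is the familiar
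phenomenon of isospectral strings; see \cite{KK}.
\end{example}

\begin{example}
Let $1<p\le q<\infty$ and $b(x)=x^{-p'/q}$. In $S=\mathbb R$, take
$B(x)=(-b(x),0)$ for $0<x<1$ and $B(x)=(0,b(x))$ for $x\ge1$. This family is
not nested and its parameter is $b$. By \cite[Corollary 3.13]{S},
$\|K_B\|\ge N_{p,q}((x+1)^{-p'/q})=N_{p,q}(b)$. So compactness is needed in
Theorem \ref{converse}.
\end{example}

\section{Properties of Normal Form Hardy Operators}\label{S3}

Throughout this section $1<p<\infty$ and $0<q<\infty$, and $a$ and $b$ are
parameters for which $H_a$ and $H_b$ are bounded from $L^p$ to $L^q$.

\subsection{Symmetries}
The dilations below appear in \cite[Lemma 3.3]{S}. The inversion is the
analytic form of the time inversion of Brownian motion.

\begin{lemma}\label{symm}
If $a\sim b$, then $H_a$ and $H_b$ are congruent. If $p=2$, then
$b^\sharp\in\mathcal B_0$ and $H_{b^\sharp}$ is congruent to $H_b$.
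\end{lemma}
\begin{proof}
Let $a(x)=\gamma b(\delta x)$ with $\delta=\gamma^{q/p'}$, and set
$Uf(t)=\gamma^{1/p}f(\gamma t)$. Then $H_af(x)=\delta^{1/q}(H_bUf)(\delta x)$.
Both $U$ and $h\mapsto\delta^{1/q}h(\delta\,\cdot)$ are surjective
isometries, which proves the first statement.

Let $p=2$. We have
\[
(b^\sharp)^{-1}(t)=\int_{(0,1/t)}s^q\,d\pi_b(s)
\le\|I_b\chi_{1/t}\|^q_{L^q(\pi_b)}<\infty.
\]
Hence $b^\sharp\in\mathcal B_0$, and $\pi_{b^\sharp}$ is the image of
$s^q\,d\pi_b(s)$ under $s\mapsto1/s$. It follows that $Vh(t)=th(1/t)$ is an
isometry of $L^q(\pi_b)$ onto $L^q(\pi_{b^\sharp})$.

The families $(\chi_t)_{t>0}$ and $(t\chi_{1/t})_{t>0}$ each span a dense
subspace of $L^2$. They have the same inner products, because
$st\min(1/s,1/t)=\min(s,t)$. So there is a unitary $U$ with
$U\chi_t=t\chi_{1/t}$, and
\[
V(If)(t)=\langle f,U\chi_t\rangle=I(U^*f)(t).
\]
Thus $V$ is a congruence of $I_b$ with $I_{b^\sharp}$.
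\end{proof}

\begin{lemma}\label{dual}
Let $q>1$. Then $H_a$ and $H_b$ are congruent for the indices $(p,q)$ if and
only if $H_{a^{-1}}$ and $H_{b^{-1}}$ are congruent for the indices $(q',p')$.
\end{lemma}
\begin{proof}
For an operator $T$ between reflexive spaces, let $\widetilde T$ be the
induced map from the quotient by $\ker T$ to the closure of the range. The
closed unit ball of the quotient is the image of the closed unit ball of the
domain. So $T_1$ and $T_2$ are congruent exactly when
$V\widetilde T_1=\widetilde T_2U$ for surjective linear isometries $U$ and
$V$. The adjoint of $\widetilde T$ is $\widetilde{T^*}$, so this relation
passes to adjoints and back. By Fubini's theorem, the adjoint of $H_b$ is
$H_{b^{-1}}$.
\end{proof}

\subsection{Rigidity}
We will show that there are no other symmetries. We use two results of
Lamperti \cite[Sections 2 and 3]{L}.

\begin{proposition}[Lamperti]\label{lamp}
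Let $0<r<\infty$, $r\ne2$.
\begin{enumerate}
\item Two functions in a space $L^r$ have disjoint supports if and only if
$\|f+g\|^r+\|f-g\|^r=2\|f\|^r+2\|g\|^r$.
\item If $\pi_1$ and $\pi_2$ are $\sigma$-finite Borel measures on
$(0,\infty)$ and $V$ is a linear isometry of $L^r(\pi_1)$ onto $L^r(\pi_2)$,
then $Vh=w\cdot(h\circ\varphi)$ for Borel functions
$w:(0,\infty)\to\mathbb C$ and $\varphi:(0,\infty)\to(0,\infty)$.
\end{enumerate}
\end{proposition}

Lamperti states (ii) for one measure space and in terms of a set map. To get
the form above, apply his theorem to the isometry of
$L^r(\pi_1)\oplus_rL^r(\pi_2)$ given by $V$ and $V^{-1}$, and let $\varphi$
be the image of the identity function under the map that the set map induces
on measurable functions.

\begin{lemma}\label{twopoint}
Suppose $q\ne2$ and $H_a$ is congruent to $H_b$. Then there are Borel
functions $w$ and $\varphi>0$, and a set $\Omega$ of full $\pi_b$-measure,
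such that
\begin{equation}\label{push}
a^{-1}(\tau)=\int_{\{\varphi>\tau\}}|w|^q\,d\pi_b,\quad\tau>0,
\end{equation}
and, for all $s,t\in\Omega$ and $\alpha,\beta\in\mathbb C$,
\begin{equation}\label{two}
\|\alpha w(s)\chi_{\varphi(s)}+\beta w(t)\chi_{\varphi(t)}\|_{p'}
=\|\alpha\chi_s+\beta\chi_t\|_{p'}.
\end{equation}
\end{lemma}
\begin{proof}
Let $V$ be a congruence of $I_a$ with $I_b$. The ranges of $I_a$ and $I_b$
contain all Lipschitz functions with compact support in $(0,\infty)$, so they
are dense. Hence $V$ extends to an isometry of $L^q(\pi_a)$ onto
$L^q(\pi_b)$, and $Vh=w\cdot(h\circ\varphi)$ by Proposition \ref{lamp}.
Taking $h=\chi_{(\tau,\infty)}$ gives \eqref{push}.

Let $(f_n)$ be dense in the closed unit ball of $L^p$. That ball contains
functions $g_n$ and $h_n$ with $VI_af_n=I_bg_n$ and $VI_ah_n=I_bf_n$. So on a
set $\Omega$ of full $\pi_b$-measure we have, for every $n$,
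\[
w(t)\,If_n(\varphi(t))=Ig_n(t)\quad\text{and}\quad
w(t)\,Ih_n(\varphi(t))=If_n(t).
\]
Fix $s,t\in\Omega$, and let $u$ and $v$ be the functions inside the norms on
the left and right of \eqref{two}. Then $\int uf_n=\int vg_n$ and
$\int uh_n=\int vf_n$. Taking suprema of absolute values over $n$, the first
identity gives $\|u\|_{p'}\le\|v\|_{p'}$ and the second gives the reverse
inequality.
\end{proof}

\begin{theorem}\label{rigid}
Statements {\rm(i)--(iii)} of Theorem \ref{unique} hold for $H_a$ and $H_b$.
\end{theorem}
\begin{proof}
In (i) and (ii) the conditions are sufficient by Lemma \ref{symm}. For
necessity, suppose $q\ne2$ and apply Lemma \ref{twopoint}. We may assume
$\pi_b\ne0$, since otherwise $a=b=0$. Taking $\alpha=0$ in \eqref{two} gives
\begin{equation}\label{diag}
|w(t)|^{p'}\varphi(t)=t,\quad t\in\Omega.
\end{equation}
In particular, $w$ does not vanish on $\Omega$.

Suppose $p\ne2$, and let $s<t$ be points of $\Omega$. The functions $\chi_s$
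and $\chi_t-\chi_s$ have disjoint supports. By \eqref{two} and Proposition
\ref{lamp}(i) with $r=p'$, so do
\[
w(s)\chi_{\varphi(s)}\quad\text{and}\quad
w(t)\chi_{\varphi(t)}-w(s)\chi_{\varphi(s)}.
\]
Near zero the first equals $w(s)\ne0$ and the second equals $w(t)-w(s)$.
Therefore $w$ is constant on $\Omega$. By \eqref{diag}, $\varphi(t)=\gamma t$
on $\Omega$, where $|w|=\gamma^{-1/p'}$. Now \eqref{push} reads
$a^{-1}(\tau)=\gamma^{-q/p'}b^{-1}(\tau/\gamma)$, so $a\sim b$. This
proves (i).

Suppose $p=2$. Polarizing \eqref{two} gives
\[
w(s)\overline{w(t)}\min(\varphi(s),\varphi(t))=\min(s,t),\quad s,t\in\Omega.
\]
Take absolute values and use \eqref{diag} to eliminate $w$. The result is
\[
|\log\varphi(s)-\log\varphi(t)|=|\log s-\log t|,\quad s,t\in\Omega.
\]
A distance-preserving map from a subset of $\mathbb R$ into $\mathbb R$ is
the restriction of a translation or a reflection. So, for some $\gamma>0$,
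either $\varphi(t)=\gamma t$ throughout $\Omega$ or $\varphi(t)=\gamma/t$
throughout $\Omega$. In the first case $a\sim b$ as before. In the second,
$|w(t)|=\gamma^{-1/2}t$ and \eqref{push} becomes
\[
a^{-1}(\tau)=\gamma^{-q/2}\int_{(0,\gamma/\tau)}t^q\,d\pi_b(t)
=\gamma^{-q/2}(b^\sharp)^{-1}(\tau/\gamma).
\]
Thus $a\sim b^\sharp$, which proves (ii).

For (iii), use Lemma \ref{dual} and apply (ii) to $a^{-1}$ and $b^{-1}$ with
the indices $(2,p')$. Taking inverses converts the relation $\sim$ for
$(2,p')$ into the relation $\sim$ for $(p,2)$, and it converts
$(b^{-1})^\sharp$, formed with the exponent $p'$, into $b^\flat$.
\end{proof}

The last assertion of Theorem \ref{unique} rests on a general fact.

\begin{lemma}\label{cpctcong}
Let $T_1$ and $T_2$ be compact operators from reflexive spaces to Banach
spaces. If each factors contractively through the other, they are congruent.
\end{lemma}
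\begin{proof}
The image $C_i$ of the closed unit ball under $T_i$ is compact. By hypothesis
there are linear contractions $Z$ and $Z'$ with $Z(C_2)\supseteq C_1$ and
$Z'(C_1)\supseteq C_2$. Choose maps $\alpha:C_1\to C_2$ and
$\beta:C_2\to C_1$ such that $Z\alpha$ and $Z'\beta$ are identity maps.
Neither $\alpha$ nor $\beta$ decreases any distance.

A self-map of a compact metric space that decreases no distance is a
surjective isometry; see \cite[Section 1.6]{BBI}. Applying this to
$\beta\alpha$ and $\alpha\beta$ shows that $\alpha$ is an isometry of $C_1$
onto $C_2$. Hence $Z$ maps $C_2$ isometrically onto $C_1$. Since $Z$ is
linear and the range of $T_i$ is $\bigcup_nnC_i$, it is a congruence.
\end{proof}

\subsection{Extremal Functions}
An extremal function decreases strictly wherever $\pi_b$ has mass. This is
the key to Theorem \ref{converse}.

\begin{lemma}\label{extremal}
Let $N=N_{p,q}(b)>0$. Suppose $f\ge0$ is non-increasing and right continuous,
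$\|f\|_p=1$, and $\|H_bf\|_q=N$. Then for $\pi_b$-almost every $t$,
\[
\{\tau>0:f(\tau)>f(t)\}=(0,t).
\]
\end{lemma}
\begin{proof}
The function $F=If$ is positive and non-decreasing on $(0,\infty)$. Let $k$
be real and bounded, with compact support in $(0,\infty)$. Then $|Ik|\le CF$
for some $C$. Therefore
\[
\int|F+\varepsilon Ik|^q\,d\pi_b-N^q\|f+\varepsilon k\|_p^q
\]
may be differentiated under the integral sign at $\varepsilon=0$, even when
$q<1$. It has a maximum there, so
$\int F^{q-1}Ik\,d\pi_b=N^q\int f^{p-1}k$. Since $k$ is arbitrary, Fubini's
theorem gives
\[
N^qf(\tau)^{p-1}=\int_{(\tau,\infty)}F^{q-1}\,d\pi_b
\]
for almost every $\tau$. Both sides are finite and right continuous, so this
holds for every $\tau>0$. Hence $f(\tau)>f(t)$ whenever $\tau<t$ and
$\pi_b(\tau,t]>0$.

Suppose $\pi_b(\tau,t]=0$ for some $\tau<t$. Then $t$ is not an atom, and it
either lies in the complement of the support of $\pi_b$ or is the right
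endpoint of a component of that complement. Such points form a $\pi_b$-null
set.
\end{proof}

\subsection{Non-compact Operators}
The next proof combines the standard binary splitting of an interval with a
gliding hump argument. For general results on factoring through $\ell^p$,
compare \cite{J}.

\begin{theorem}\label{lplq}
Let $p\le q$. Then $I_b$ factors through $\iota:\ell^p\to\ell^q$. If $I_b$ is
not compact, then $\iota$ factors through $I_b$.
\end{theorem}
\begin{proof}
Write $N=N_{p,q}(b)$ and $\theta=1/(2p')$, and let $C$ denote constants that
depend only on $p$. Let $\mathcal D$ be the countable set of intervals
$J=[(n-1)2^j,n2^j)$ with $j\in\mathbb Z$ and $n=n_J$ odd and positive. Put
$J^+=J+2^j$. The binary expansion of $t>0$ shows that $[0,t)$ is the disjoint
union of those $J\in\mathcal D$ for which $t\in J^+$. So $I_b=Z\iota W$, where
\[
(Wf)_J=n_J^{-\theta}|J|^{-1/p'}\int_Jf,\qquad
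Zc=\sum_{J\in\mathcal D}c_J\,n_J^{\theta}|J|^{1/p'}\chi_{J^+},
\]
provided $W:L^p\to\ell^p(\mathcal D)$ and $Z:\ell^q(\mathcal D)\to L^q(\pi_b)$
are bounded.

By Hardy's inequality, the terms of $\sum|(Wf)_J|^p$ with $n_J=1$ contribute
at most
\[
\sum_j2^j\Big(2^{-j}\int_0^{2^j}|f|\Big)^p
\le C\int_0^\infty\Big(\frac1t\int_0^t|f|\Big)^p\,dt\le C\|f\|_p^p.
\]
If $n_J>1$ and $t\in J$, then $|J|\le t<n_J|J|$. At most one $J$ of each
length contains $t$. By H\"older's inequality the remaining terms contribute
at most
\[
\sum_{n_J>1}n_J^{-\theta p}\int_J|f|^p
\le\int_0^\infty|f(t)|^p\sum_{2^j\le t}(2^j/t)^{\theta p}\,dt\le C\|f\|_p^p.
\]
So $W$ is bounded.

Each $J^+$ lies in exactly one of the intervals $\Delta_k=[2^k,2^{k+1})$. Let
$M_k=\sup\{|c_J|:J^+\subseteq\Delta_k\}$. If $t\in J^+$ then $n_J|J|\le t$,
so $n_J^\theta|J|^{1/p'}\le t^\theta|J|^\theta$. Hence, for $t\in\Delta_k$,
\[
|Zc(t)|\le M_k\,t^\theta\sum_{2^j\le t}2^{j\theta}\le C2^{k/p'}M_k.
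\]
By \eqref{test}, $\pi_b(\Delta_k)\le N^q2^{-kq/p'}$. Therefore
$\|Zc\|^q\le(CN)^q\sum_kM_k^q\le(CN)^q\|c\|_{\ell^q}^q$. This proves the
first statement.

By \cite[Theorem 3.23]{S}, $H_b$ is compact if and only if
$b(x)^{1/p'}x^{1/q}$ tends to zero at both $0$ and $\infty$. So if $I_b$ is
not compact, there are $\varepsilon>0$ and $x_n$, tending to $0$ or to
$\infty$, such that $t_n=b(x_n)$ satisfies $t_n^{1/p'}x_n^{1/q}>\varepsilon$.
Then $t_n$ tends to $\infty$ or to $0$, and
\[
\pi_b[t_n,\infty)\ge x_n>\varepsilon^qt_n^{-q/p'}.
\]
Choose $M>1$ with $N^qM^{-q/p'}\le\varepsilon^q/2$. By \eqref{test}, the
intervals $E_n=[t_n,Mt_n]$ satisfy
$\pi_b(E_n)\ge\frac12\varepsilon^qt_n^{-q/p'}$. Pass to a subsequence for
which the intervals $[t_n/2,2Mt_n]$ are disjoint.

Fix a Lipschitz function $\psi$ that equals $1$ on $[1,M]$ and vanishes
outside $[1/2,2M]$. Define
\[
W_1c(t)=\sum_nc_nt_n^{-1/p}\psi'(t/t_n),\qquad
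(Z_1h)_n=\frac{t_n^{-1/p'}}{\pi_b(E_n)}\int_{E_n}h\,d\pi_b.
\]
Then $\|W_1c\|_p=\|\psi'\|_p\|c\|_{\ell^p}$. Jensen's inequality gives
$|(Z_1h)_n|^q\le2\varepsilon^{-q}\int_{E_n}|h|^q\,d\pi_b$, so
$Z_1:L^q(\pi_b)\to\ell^q$ is bounded. Finally, $IW_1c=c_nt_n^{1/p'}$ on
$E_n$, so $Z_1I_bW_1=\iota$.
\end{proof}

\section{Transfer Maps}\label{S4}

All four maps of Theorem \ref{transition} come from a single construction,
which is a conditional expectation followed by a composition. For a
measurable function $\xi$ with values in $[0,\infty]$, let $\mathcal L(\xi)$
be the space of measurable functions that are integrable over $\{\xi\in E\}$
for each compact $E\subset(0,\infty)$.

\begin{lemma}\label{transfer}
For $i=1,2$, let $\xi_i:X_i\to[0,\infty]$ be measurable on $(X_i,\nu_i)$.
Suppose
\[
\nu_1\{\xi_1\in E\}=\nu_2\{\xi_2\in E\}=\pi(E)
\]
for all Borel $E\subseteq(0,\infty)$, where $\pi$ is finite on compact sets.
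Then $\mathcal L(\xi_1)$ contains $L^1_{\nu_1}+L^\infty_{\nu_1}$, and there is
a positive linear map $P:\mathcal L(\xi_1)\to\mathcal L(\xi_2)$ such that
\begin{enumerate}
\item $\|Pg\|_{L^r_{\nu_2}}\le\|g\|_{L^r_{\nu_1}}$ for $1\le r\le\infty$;
\item $\int_{\{\xi_2\in E\}}Pg\,d\nu_2=\int_{\{\xi_1\in E\}}g\,d\nu_1$
whenever $E\subseteq(0,\infty)$ is Borel and $g$ is integrable over
$\{\xi_1\in E\}$;
\item $P(h\circ\xi_1)=h\circ\xi_2$ for each locally $\pi$-integrable Borel
function $h$ on $(0,\infty)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The inclusion holds because $\pi$ is finite on compact sets. For
$g\in\mathcal L(\xi_1)$, the set function
$E\mapsto\int_{\{\xi_1\in E\}}g\,d\nu_1$ is, on each compact subset of
$(0,\infty)$, a complex measure absolutely continuous with respect to $\pi$.
Let $Dg$ be its Radon-Nikodym derivative and set $Pg=(Dg)\circ\xi_2$. This is
well defined because $\xi_2$ pulls $\pi$-null sets back to $\nu_2$-null sets.

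The map $D$ is linear and positive, $D(h\circ\xi_1)=h$, and $|Dg|\le D|g|$.
These facts give (ii), (iii), and the cases $r=1$ and $r=\infty$ of (i). The
Riesz-Thorin theorem gives the other cases.
\end{proof}

For core maps the next theorem is \cite[Theorem 5.2]{S}.

\begin{theorem}\label{QR}
Let $B$ be a nested family. There are positive linear maps
$Q:L^1_\lambda+L^\infty_\lambda\to L^1+L^\infty$ and
$R:L^1+L^\infty\to L^1_\lambda+L^\infty_\lambda$, contractive for every index
in $[1,\infty]$, such that
\begin{equation}\label{QRid}
K_Bg=(IQg)\circ\Lambda\quad\text{and}\quad K_BRf=(If)\circ\Lambda
\qquad\mu\text{-almost everywhere}.
\end{equation}
\end{theorem}
\begin{proof}
Discard the exceptional null set of $Y$, and let $\Gamma$ be the closure of
$\Lambda(Y)\cup\{0\}$ in $[0,\infty)$. Nestedness gives
\[
\|\chi_{B(y)}-\chi_{B(z)}\|_{L^1_\lambda}=|\Lambda(y)-\Lambda(z)|.
\]
So $\Lambda(y)\mapsto\chi_{B(y)}$, $0\mapsto0$, is a well-defined,
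order-preserving isometry into $L^1_\lambda$. Extend it to $\Gamma$ by
continuity. We obtain sets $S_t$, $t\in\Gamma$, that increase with $t$ up to
null sets, with $\lambda(S_t)=t$ and $S_{\Lambda(y)}=B(y)$ up to a null set.

For $t\ge0$ put $\underline t=\max(\Gamma\cap[0,t])$. Since $\Gamma$ is
closed, $\underline t$ is a right-continuous function of $t$. With
$\inf\emptyset=\infty$, define
\[
\xi(s)=\inf\{\tau\in\mathbb Q\cap(0,\infty):s\in S_{\underline\tau}\},\qquad
\eta(x)=\inf(\Gamma\cap[x,\infty)),
\]
for $s\in S$ and $x>0$. Up to null sets, $\{\xi\le t\}$ is the intersection
of the sets $S_{\underline\tau}$ over rational $\tau>t$. This intersection
contains $S_{\underline t}$ and has measure $\underline t$. In particular,
$\{\xi=0\}$ is null. Therefore, up to null sets,
\[
\{0<\xi\le t\}=S_{\underline t}\quad\text{and}\quad
\{0<\eta\le t\}=(0,\underline t\,].
\]
So $\xi$ and $\eta$ have the same distribution on $(0,\infty)$, and it is
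finite on bounded sets. Lemma \ref{transfer} gives a map $Q$ from $(S,\xi)$
to $((0,\infty),\eta)$ and a map $R$ in the opposite direction. Part (ii) of
the lemma, with $E=(0,\Lambda(y)]$, is \eqref{QRid}.
\end{proof}

\section{Abstract Hardy Operators}\label{S5}

We now prove the theorems of Section \ref{S2}. For any measurable family,
$\mu\{\Lambda>t\}=b^{-1}(t)$. Since $\Lambda$ is finite, this tends to zero
as $t\to\infty$ if it is finite for some $t$. Hence $b\in\mathcal B_0$ exactly
when $\mu\{\Lambda>t\}<\infty$ for all $t>0$. In that case the three functions
\begin{equation}\label{three}
\Lambda\ \text{ on }(Y,\mu),\qquad b\ \text{ on }((0,\infty),m),\qquad
t\mapsto t\ \text{ on }((0,\infty),\pi_b)
\end{equation}
all have distribution $\pi_b$ on $(0,\infty)$.

\begin{proof}[Proof of Theorem \ref{transition}]
By Theorem \ref{QR}, the image of the closed unit ball of $L^p_\lambda$ under
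$K_B$ is
\begin{equation}\label{ball}
\{(If)\circ\Lambda:\|f\|_p\le1\}.
\end{equation}
If $b\notin\mathcal B_0$, then $\mu\{\Lambda>t\}=m\{b>t\}=\infty$ for some
$t>0$. So $K_BR\chi_t=\min(\Lambda,t)$ and $H_b\chi_t=\min(b,t)$ are not
$q$th-power integrable for any $q<\infty$.

Let $b\in\mathcal B_0$. Lemma \ref{transfer}, applied to the first two
functions in \eqref{three}, gives $\Phi:\mathcal L(b)\to\mathcal L(\Lambda)$
and $\Psi:\mathcal L(\Lambda)\to\mathcal L(b)$. They satisfy
$\Phi(h\circ b)=h\circ\Lambda$ and $\Psi(h\circ\Lambda)=h\circ b$ for every
continuous $h$ on $(0,\infty)$. By \eqref{QRid},
\[
\Phi H_bQg=(IQg)\circ\Lambda=K_Bg\quad\text{and}\quad
\Psi K_BRf=(If)\circ b=H_bf.
\]
This proves (i).

For every $q\in(0,\infty]$, the map $h\mapsto h\circ\Lambda$ preserves the
$L^q$ (quasi-)norm from $\pi_b$ to $\mu$. By \eqref{ball}, $K_B$ is bounded
exactly when $I_b$ is, and then they are congruent. The same is true of $H_b$
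and $I_b$, so (ii) holds.

If $q\ge1$, (i) shows that each operator factors contractively through the
other. None of the quantities in (iii) increases under composition with
contractions, and operator ideals are closed under such composition. This
proves (iii).

The statement about compactness follows from the above when $q<\infty$. Let
$q=\infty$ and $p>1$, and put $M=\|\Lambda\|_{L^\infty_\mu}=b(0+)$. If
$M=\infty$, testing on $R\chi_t$ and $\chi_t$ with $t$ large shows that both
operators are unbounded. If $M<\infty$, the set $\{If:\|f\|_p\le1\}$ is
relatively compact in $C[0,M]$ by the Arzel\`a-Ascoli theorem. So $H_b$ is
compact and, by \eqref{ball}, so is $K_B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
By Theorem \ref{transition}, $K_A$ is congruent to $H_a$ and $K_B$ is
congruent to $H_b$. So (i)--(iii) follow from Theorem \ref{rigid}. The final
assertion is Lemma \ref{cpctcong}.
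\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Put $N=N_{p,q}(b)$. We may assume $N<\infty$, so $b\in\mathcal B_0$. For
$g\ge0$, \eqref{HL} gives
\begin{equation}\label{dom}
K_Bg\le(Ig^*)\circ\Lambda.
\end{equation}
The right side has $L^q_\mu$ norm $\|H_bg^*\|_q\le N\|g\|_{L^p_\lambda}$, so
$\|K_B\|\le N$. If $B$ is nested, equality holds by Theorem \ref{transition}.

Conversely, suppose $H_b$ is compact and $\|K_B\|=N$. If $N=0$, almost every
$B(y)$ is null and $B$ is nested. So assume $N>0$.

We first show that the norm of $K_B$ is attained. Choose unit vectors
$g_n\ge0$ with $\|K_Bg_n\|_{L^q_\mu}\to N$. After passing to a subsequence,
$g_n$ converges weakly to some $g\ge0$ of norm at most one. Since
$\chi_{B(y)}\in L^{p'}_\lambda$, $K_Bg_n\to K_Bg$ pointwise. Since $I_b$ is
compact, we may also assume that $(Ig_n^*)\circ\Lambda$ converges in
$L^q_\mu$ and almost everywhere. By \eqref{dom} and the dominated convergence
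theorem with a convergent sequence of majorants, $\|K_Bg\|_{L^q_\mu}=N$. It
follows that $\|g\|_{L^p_\lambda}=1$.

Put $f=g^*$. The two sides of \eqref{dom} both have norm $N$, so they agree
almost everywhere and $\|H_bf\|_q=N$. By Lemma \ref{extremal} and
\eqref{three}, for $\mu$-almost every $y$ with $t=\Lambda(y)>0$ we have
\[
\int_{B(y)}g\,d\lambda=If(t)\quad\text{and}\quad\{f>f(t)\}=(0,t).
\]
Fix such a $y$ and let $G_t=\{g>f(t)\}$. Since $f$ and $g$ are
equimeasurable, $\lambda(G_t)=t=\lambda(B(y))$ and
$\int_{G_t}g\,d\lambda=If(t)$. Therefore
\[
\int_{G_t\setminus B(y)}(g-f(t))\,d\lambda
+\int_{B(y)\setminus G_t}(f(t)-g)\,d\lambda=0.
\]
The first integrand is strictly positive and the second is non-negative. So
$G_t\setminus B(y)$ is null. The two sets have the same finite measure, so
$B(y)=G_t$ up to a null set. The sets $G_t$ are totally ordered by inclusion,
and $B(y)$ is null when $\Lambda(y)=0$. Thus $B$ is nested.
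\end{proof}

\begin{proof}[Proof of Theorem \ref{dichotomy}]
Apply Lemma \ref{transfer} to the first and third functions in \eqref{three}.
With \eqref{QRid}, this shows that $K_B$ and $I_b$ factor contractively
through each other. The result now follows from Theorem \ref{lplq}.
\end{proof}

\end{document}
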